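# Absolute thermometry with uncalibrated RuO₂-based resistors in magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that an uncalibrated RuO₂-based resistor can give the absolute temperature in a magnetic field without a reference thermometer. The resistor is held at constant resistance while its support is warmed by a Joule-heated metal wire obeying the Wiedemann–Franz law. Its magnetoresistance and any constant parasitic heating then cancel exactly. We prove that the measured powers determine the temperature uniquely for a wide class of thermal links, which may themselves depend on the field. Three powers give the best possible bounds when the range of the heat-flow exponents is known. For $n$ parallel channels with unknown exponents between 2 and 4, $2n+3$ powers give the exact temperature. With the published parameters of the RO-600 resistor and a power uncertainty of 0.06 fW, the bounds are 5.53–6.44 mK at 6 mK and ±0.12% at 50 mK, apart from a common factor set by the Lorenz number. No experiment is reported.

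## I. Introduction

Thermometry with RuO₂-based chips below 0.3 K is limited by magnetoresistance and by overheating. Watanabe, Morishita and Ootuka [1] studied both effects in the Scientific Instruments RO-600. Their empirical formula reproduces $r=[R(B)-R(0)]/R(0)$ within 0.015 for $0.05\ \mathrm{K}\le T<0.3$ K and $B\le8$ T. In zero field the resistors were usable down to 15 mK, and the saturation below this was explained by an excess heat input of about 0.1 pW. The two results cannot be combined: extrapolated to 14 mK and 8 T, the formula gives a negative resistance.

Later work has reduced each error separately. Fortune *et al.* [2] corrected individual sensors up to 18 T, with an accuracy limited by the temperature regulation. Cermet films with field-induced errors below 2% above 75 mK have been developed and calibrated by assuming a field-independent thermal link [3]. A filtered RuO₂ sensor [4] and a thinned carbon sensor [5] have been calibrated down to 5 mK against other thermometers. Coulomb-blockade thermometers are primary and insensitive to the field, but they are specially fabricated devices [6]. To our knowledge, every calibration of a resistor in a field at these temperatures has relied on a reference thermometer or on a link assumed to be independent of the field.

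Here we remove both requirements, together with the low-temperature limit set by the overheating of the sensor. Several ingredients are known. The relation between voltage and temperature in a metal is due to Kohlrausch [7]. Lucas *et al.* [8] tested the Wiedemann–Franz (WF) law in a field with a wire, a heater and a RuO₂ sensor, the last calibrated against a noise thermometer. Measuring power at constant sensor resistance is standard for bolometers [9]. Absolute temperature has been inferred from controlled heating with melting $^3$He [10] and with luminescent ions [11]. The contribution of this work is to combine the WF wire with a constant-resistance measurement, and to prove when and how accurately the combination locates absolute zero.

## II. Method

We consider a platform at temperature $T_s$, joined to a cold finger at $T_m$ by a normal-metal wire of resistance $R_w$. A current is fed to the platform through a superconducting lead and produces a voltage $V$ across the wire. The resistor and a heater sit on an island at temperature $T_r$, which is connected to the platform by a weak thermal link. The total electrical power on the island is $P$. Unknown parasitic powers $Q_0$ and $Q_1$ enter the island and the platform, respectively.

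We consider steady states and make four assumptions.

(a) The wire is the only thermal path to the cold finger. Its charge and heat current densities are $-\sigma\nabla\phi$ and $-LT\sigma\nabla T$, where $L$ is the Lorenz number. The tensor $\sigma$ is independent of $T$ and has a positive-definite symmetric part. Otherwise it may depend arbitrarily on position and field, so that the Hall effect is included. Thermoelectric and phonon terms in the wire are neglected.

(b) $B$, $T_m$, $Q_0$ and $Q_1$ are constant during one run. They may differ between runs.

(c) At fixed field and bias, the resistance is a one-to-one function of $T_r$ near the operating point. This function need not be known.

(d) The heat flow through the link is a function $\dot Q(T_r,T_s)$, which may depend on $B$. Its further properties are stated with each result.

A run consists in choosing several values of $V$ and, for each, adjusting $P$ until the resistance returns to the same value. We call each such setting a *null point*.

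If the resistor is ohmic at fixed electron temperature, its bias can replace the heater. The island is then its electron system, and the link is the thermal bottleneck described in Ref. [1] by

$$\dot Q=A\,(T_r^{\,q}-T_s^{\,q}). \tag{1}$$

For Resistor A of that work, $q=3.5\pm0.1$ and $A=10^{-5.9}$ W/K$^q$.

## III. Results and discussion

### A. Magnetoresistance

For a wire of any shape and in any field, the platform temperature is

$$T_s^2=u+x,\qquad x=\frac{V^2+2R_wP}{L},\qquad u=T_m^2+\frac{2R_w(Q_0+Q_1)}{L}. \tag{2}$$

Here $x$ is measured electrically, and $\sqrt u$ is the unknown temperature of the platform with all sources off.

Equation (2) is Kohlrausch's relation with a heat load, and we recall its derivation. The total energy current density is $-\sigma\nabla W$, with $W=(LT^2+\phi^2)/2$. Thus $W$ and $\phi$ both satisfy $\nabla\cdot(\sigma\nabla f)=0$, have no flux through the free surface, and are constant on each terminal. Such a problem has a unique solution, because the difference $f$ of two solutions obeys $\int\nabla f\cdot\sigma\nabla f=0$. The energy current through the wire is therefore $\Delta W/R_w$, just as the charge current is $V/R_w$. It must equal the input $V^2/R_w+P+Q_0+Q_1$. Inserting $2\Delta W=L(T_s^2-T_m^2)+V^2$ gives Eq. (2).

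By (c), all null points of a run have the same $T_r$. They lie on the curve $P(x)=\dot Q(T_r,\sqrt{u+x})-Q_0$. We define

$$K(T_s)=-\frac{\partial\dot Q}{\partial T_s},\qquad G(y)=\frac{K(\sqrt y)}{2\sqrt y},$$

and obtain

$$P(x_a)-P(x_b)=\int_{x_a}^{x_b}G(u+x)\,dx. \tag{3}$$

The function $R(T,B)$ does not appear in Eq. (3), and $Q_0$ has canceled except for its contribution to the actual platform temperature. No expansion in the magnetoresistance or in the overheating has been made.

Once $u$ is known, a sweep of $V$ at small $P$ calibrates the resistor in that field. An uncertainty $\delta u$ produces the relative error $\delta u/2T_s^2$, which falls quickly with increasing temperature.

The wire is essential for this purpose. Self-heating curves obeying Eq. (1) are unchanged when every temperature is multiplied by $c$, $A$ by $c^{-q}$, and $R(T)$ is replaced by $R(T/c)$. By themselves they cannot separate the magnetoresistance from a field dependence of $A$.

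### B. Temperature determination in magnetic fields

#### 1. Uniqueness

Let the link be any finite connected network. An element $e$ between nodes $i$ and $j$ carries the heat $\Phi_e(T_i)-\Phi_e(T_j)$, where $\Phi_e$ is real analytic and $\Phi_e'>0$ for $T>0$. For the elements touching the platform we require $\Phi_e'(T)/T\to0$ as $T\to0$. This holds for every power law with $q>2$.

*Two such links that give the same null curve on an interval of $x$ have the same $u$. Their networks, their functions $\Phi_e$, and their values of $T_r$ and $Q_0$ may all differ.*

To prove this, fix $T_r$ and any $T_s>0$. Consider the map that replaces each internal temperature by the value balancing that node against its neighbors. It is continuous and keeps all temperatures between $T_s$ and $T_r$, so Brouwer's theorem gives a steady state.

The Jacobian of the balance equations has nonpositive off-diagonal entries and nonnegative column sums. The sum is positive at each node adjacent to the island or the platform. By connectedness, the Jacobian is invertible and its inverse has nonnegative entries. The same argument with secant slopes in place of derivatives shows that the steady state is unique. By the implicit function theorem, it is analytic in $T_s$.

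The derivatives $t_j=\partial T_j/\partial T_s$ are nonnegative, and they are positive along a path from the platform up to the island. Evaluating $\dot Q$ at the two ends of the link gives

$$K=\sum_{e=(r,j)}\Phi_e'(T_j)\,t_j>0,\qquad K=\sum_{e=(j,s)}\left[\Phi_e'(T_s)-\Phi_e'(T_j)\,t_j\right]\le\sum_{e=(j,s)}\Phi_e'(T_s).$$

Hence $G$ is analytic and positive for all $y>0$, and $G(y)\to0$ as $y\to0$.

Now suppose that $G(u+x)=\tilde G(w+x)$ on an interval, with $u<w$. By analytic continuation, $G(y)=\tilde G(y+w-u)$ for all $y>0$. The limit $y\to0$ gives $\tilde G(w-u)=0$, a contradiction.

The condition at the platform cannot simply be dropped. A metallic channel in parallel with a $T^4$ channel gives $G=g_0+g_1y$, and any decrease of $u$ can then be absorbed in $g_0$.

Analytic continuation gives no error bar for finite data. We therefore turn to bounds from a few null points.

#### 2. Bounds from three null points

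Suppose that, over the temperatures visited by the platform,

$$q_--1\le\gamma\equiv\frac{d\ln K}{d\ln T_s}\le q_+-1,\qquad q_->2. \tag{4}$$

For three null points $x_0<x_1<x_2$ we define

$$\rho=\frac{P_1-P_2}{P_0-P_1},\qquad F(w,q)=\frac{(w+x_2)^{q/2}-(w+x_1)^{q/2}}{(w+x_1)^{q/2}-(w+x_0)^{q/2}}. \tag{5}$$

Let $w(q)$ be the root of $F(w,q)=\rho$, or zero if $F(0,q)\le\rho$. *Then*

$$w(q_-)\le u\le w(q_+), \tag{6}$$

*and no narrower bounds follow from these data and Eq. (4).*

The proof uses one comparison. If $g$ and $h$ are positive and $h/g$ is nondecreasing, then

$$\frac{\int_{x_1}^{x_2}h\,dx}{\int_{x_0}^{x_1}h\,dx}\ge\frac{\int_{x_1}^{x_2}g\,dx}{\int_{x_0}^{x_1}g\,dx}. \tag{7}$$

Indeed, with $c=h(x_1)/g(x_1)$, we have $h\ge cg$ on the upper interval and $h\le cg$ on the lower one. The inequality is strict if $h/g$ increases strictly.

By Eq. (4), $G(y)/y^{q_-/2-1}$ is nondecreasing and $G(y)/y^{q_+/2-1}$ is nonincreasing. Equations (3) and (7) then give

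$$F(u,q_-)\le\rho\le F(u,q_+).$$

For $w<w'$ and $q>2$, the ratio $[(w+x)/(w'+x)]^{q/2-1}$ increases strictly with $x$. So $F$ decreases strictly with $w$, toward the limit $(x_2-x_1)/(x_1-x_0)<\rho$. This proves Eq. (6).

Conversely, every positive $w$ within the bounds satisfies $F(w,q_-)\le\rho\le F(w,q_+)$. Some $q$ in $[q_-,q_+]$ therefore gives $F(w,q)=\rho$. Equation (1) with this $q$ and suitable $A$ and $T_r$ reproduces all three powers, so $w$ cannot be excluded.

If the powers are uncertain, one uses the largest allowed $\rho$ for the lower bound and the smallest for the upper bound.

A real link contains several mechanisms, such as electron–phonon coupling, boundary resistance and conduction through varnish. Their relative sizes need not be known. *For $T_s\le T_r$, Eq. (4) holds for every link built from elements of the form (1), with exponents in $[q_-,q_+]$, by repeatedly joining links in parallel or adding an element in series on the platform side.*

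For a parallel connection, $K$ is a sum and $\gamma$ is a weighted mean. For a series connection, let the existing link end at $T_1$ and deliver $\dot Q_1(T_1)$, with slope $K_1$ and exponent $\gamma_1$. The added element $\Phi=AT^q$ obeys $\Phi(T_1)-\Phi(T_s)=\dot Q_1(T_1)$. Setting $f=\Phi'(T_1)/[\Phi'(T_1)+K_1]$ and differentiating, we find

$$K=(1-f)\,\Phi'(T_s),\qquad \frac{d\ln T_1}{d\ln T_s}=f\,(T_s/T_1)^q.$$

A second differentiation gives

$$\gamma=(1-\lambda)(q-1)+\lambda\gamma_1,\qquad \lambda=f^2\,(T_s/T_1)^q. \tag{8}$$

Since $T_s\le T_1$, we have $0<\lambda<1$. Thus $\gamma$ is again a weighted mean, and the statement follows by induction.

#### 3. Unknown exponents

More null points can replace knowledge of the exponents. Consider any collection of parallel channels with $2\le q\le4$. This class includes metallic leads, amorphous solids and boundary resistances. With $s=q/2-1$,

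$$G(y)=\int_{[0,1]}y^s\,d\mu(s), \tag{9}$$

where $\mu$ is an unknown finite nonnegative measure.

Choose a trial value $w>0$ and a ratio $k>1$. Take five null points at $x_i=(w+x_0)k^i-w$, $i=0,\dots,4$, and form

$$D_i=P_i-P_{i+1},\qquad E_i=D_{i+1}-kD_i.$$

*For every $\mu$,*

$$D_1^2>D_0D_2\ \Rightarrow\ u<w, \tag{10}$$

$$E_1^2>E_0E_2\ \Rightarrow\ u>w. \tag{11}$$

*For a single channel with unknown exponent $2<q<4$, both converses hold, so that the bounds close on $u$.*

To show this, put $\delta=u-w$, $\ell=\ln k$ and $\tau_i=\ln(w+x_i)$, and let $(Mf)(\tau)=\int_\tau^{\tau+\ell}f$. Equation (3) gives

$$D_i=M\!\left[e^\tau G(e^\tau+\delta)\right](\tau_i),\qquad E_i=k\,M\!\left[e^\tau M\!\left[e^\tau G'(e^\tau+\delta)\right]\right](\tau_i). \tag{12}$$

The function $\ln(e^\tau+\delta)$ is strictly convex for $\delta>0$ and strictly concave for $\delta<0$. Hence $(e^\tau+\delta)^s$ is log-convex for $\delta\ge0$, and $(e^\tau+\delta)^{s-1}$ is log-convex for $\delta\le0$. Log-convexity survives multiplication by $e^\tau$. By Hölder's inequality it also survives integration over $\mu$ and the operation $M$. Thus $\delta\ge0$ implies $D_1^2\le D_0D_2$, and $\delta\le0$ implies $E_1^2\le E_0E_2$. These are the contrapositives of Eqs. (10) and (11).

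For a single channel with $0<s<1$, the function $G(e^\tau+\delta)$ is strictly log-concave when $\delta<0$, and $G'(e^\tau+\delta)$ is so when $\delta>0$. For any such function $f$, the ratio $\eta(\tau)=f(\tau+\ell)/f(\tau)$ decreases strictly. Multiplication by $e^\tau$ preserves this property. So does $M$, because the corresponding ratio $\eta_1=M[\eta f]/Mf$ lies strictly between $\eta(\tau+\ell)$ and $\eta(\tau)$, and

$$\eta_1'=\frac{f(\tau+\ell)\,[\eta(\tau+\ell)-\eta_1]+f(\tau)\,[\eta_1-\eta(\tau)]}{Mf}<0.$$

Equation (12) now gives $D_2/D_1<D_1/D_0$ for $\delta<0$ and $E_2/E_1<E_1/E_0$ for $\delta>0$. These are the converses.

Several channels can also be treated exactly. *Suppose that the link has $n$ channels with exponents in $[2,4]$, at least one of them strictly inside this interval. Then any $2n+3$ distinct null points determine $u$ among all links of the form (9), including those with arbitrarily many channels.*

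Write $G(y)=\sum_{k=1}^n g_ky^{s_k}$ with $g_k>0$ and distinct $s_k$. Suppose that a value $w\ne u$ and a measure $\nu$, with corresponding function $\tilde G$, reproduce the same powers. By Eq. (3) and Rolle's theorem, $G(u+\xi_j)=\tilde G(w+\xi_j)$ at $2n+2$ distinct points $\xi_j>0$. We put $d=|u-w|$ and use the binomial series

$$(y-d)^s=y^s-\sum_{m\ge1}b_m(s)\,d^m\,y^{s-m},\qquad y>d. \tag{13}$$

Here $b_m(s)=(-1)^{m+1}\binom{s}{m}$ is nonnegative for $0\le s\le1$ and positive for $0<s<1$.

We also use a classical property of Chebyshev systems [12]. A nonzero sum $p(s)=\sum_{j=1}^Nc_jy_j^s$, with distinct $y_j>0$, has at most $N-1$ real zeros counted with multiplicity. Any $N-1$ zeros can be prescribed by solving linear equations for the $c_j$, and there are then no others.

First let $w>u$. Take $2n+1$ of the points $y_j=w+\xi_j$, and choose $p\ge0$ with a double zero at each $s_k$. Multiplying $\tilde G(y_j)=G(y_j-d)$ by $c_j$ and summing gives

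$$\int p\,d\nu=-\sum_kg_k\sum_{m\ge1}b_m(s_k)\,d^m\,p(s_k-m).$$

The left side is nonnegative. The right side is negative, because some $s_k$ lies in $(0,1)$ and $p>0$ at negative arguments. This case is therefore impossible.

Next let $w<u$. Take all $2n+2$ points $y_j=u+\xi_j$. Prescribe a double zero at each $s_k$ and one further zero at $s=0$. We can choose the sign so that $p\ge0$ for $s\ge0$ and $p<0$ for $s<0$. From $G(y_j)=\tilde G(y_j-d)$ we obtain

$$0=\int\Big[p(s)-\sum_{m\ge1}b_m(s)\,d^m\,p(s-m)\Big]\,d\nu(s).$$

The integrand is nonnegative on $[0,1]$ and positive on $(0,1)$. Hence $\nu$ is supported on $\{0,1\}$, and $\tilde G$ is linear. Then $G(y)-\tilde G(y-d)$ is a nonzero sum of at most $n+2$ powers of $y$, which has at most $n+1$ positive zeros. This contradicts its $2n+2$ zeros and completes the proof.

### C. Applicability below 15 mK

We now evaluate the bounds with Eq. (1), $q=3.5$, $A=10^{-5.9}$ W/K$^q$ and $Q_0=0.1$ pW. The numbers below come from the formulas and are not measurements. With these parameters, a resistor on a platform at 6 mK sits at 9.9 mK even without bias. Its direct reading would be 65% too high.

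Let the resistor instead be held at 15 mK, and let $T_s^2$ take the values $y_0$, $2y_0$ and $3y_0$, with $y_0=(6\ \mathrm{mK})^2$. The voltages are about 0, 0.94 and 1.33 μV. For $R_w=10$ mΩ, the wire dissipates less than 0.2 nW. The null powers are 399, 350 and 276 fW, and

$$P_0-P_1=49.8\ \mathrm{fW},\qquad P_1-P_2=73.2\ \mathrm{fW}.$$

Allowing an error $\epsilon=0.06$ fW in each power gives $1.4642\le\rho\le1.4762$. Table I lists the bounds that follow from Eq. (6). The last two columns are reached by raising $V$ and using Eq. (2).

**Table I.** Bounds on the platform temperature in mK, rounded outward, for a link whose actual exponent is 3.5. The value of $L$ is taken as known.

| Assumed $[q_-,q_+]$ | $(u+x_0)/y_0$ | At 6 mK | At 15 mK | At 50 mK |
|---|---|---|---|---|
| $[3.5,3.5]$ | 0.979–1.021 | 5.93–6.07 | 14.97–15.03 | 49.99–50.01 |
| $[3.4,3.6]$ | 0.85–1.15 | 5.53–6.44 | 14.81–15.18 | 49.94–50.06 |
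| $[3,4]$ | 0.38–1.66 | 3.69–7.74 | 14.23–15.78 | 49.77–50.24 |
| $[3,5]$ | 0.38–2.95 | 3.69–10.31 | 14.23–17.19 | 49.77–50.70 |

For comparison, an error of 0.015 in $r$ corresponds to about $0.015/|d\ln R/d\ln T|$ in relative temperature, or 0.75 mK at 50 mK for unit sensitivity. The bounds in Table I do not involve the magnetoresistance, and they hold at any field for which the stated assumptions hold.

The second row uses the error bar of Ref. [1], which was obtained in zero field for $T_r\ge49$ mK. Applying it at lower temperatures and in a field is an assumption. The last two rows show the cost of assuming only the range of mechanisms, as Eq. (8) permits.

The tests (10) and (11) need no estimate of the exponent, but they need more precise data. Put $z=k^{q/2}$ and $\Phi_0=Ay_0^{q/2}$. To first order in $\delta$,

$$D_i=\Phi_0\left[(z-1)z^i+\frac{q\delta}{2y_0}\left(\frac zk-1\right)\left(\frac zk\right)^{i}\right].$$

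The linearized test (10) involves $D_2-2zD_1+z^2D_0$, whose error is at most $2\epsilon(1+z)^2$. To this order, the upper bound exceeds the true temperature by

$$\frac{\delta T}{T}=\frac{\epsilon}{\Phi_0}\,\frac{2(1+z)^2}{q\,(z/k-1)(z-z/k)^2}. \tag{14}$$

The same calculation with $E_i$ gives a margin for the lower bound that is larger by the factor $(1+k)/(k-z/k)$. For $k=2$, which requires $T_r$ slightly above 24 mK, the margins at 6 mK are about +1.6% and −15%.

Four practical limits remain.

First, all inferred temperatures scale as $L^{-1/2}$, although their ratios are independent of $L$. For elastic scattering, theory gives $L=\pi^2k_B^2/3e^2$ [13]. In silver this value has been confirmed to 3% above 0.1 K, in zero field and at 5.3 T [8]. Relying on that measurement alone adds a common uncertainty of 1.5% to Table I. A single comparison with the $^3$He vapor pressure at higher temperature would fix the factor instead.

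Second, $\epsilon$ must cover all other errors. In the three-point example, 0.06 fW corresponds to resolving $T_r$ to $3\times10^{-5}$, or to a change of 0.06% in $Q_0$, or to a drift of about 2 μK in $T_m$. Taking the points in the order 0, 1, 2, 2, 1, 0 at equal intervals cancels a linear drift to first order.

Third, the quantity measured is the temperature of the platform. For $R_w=10$ mΩ, Eq. (2) places it above a 6 mK cold finger by 0.11% for each 0.1 pW of parasitic heat.

Finally, each null point must be a steady state. Nuclear heat capacities in high fields may make this slow, and our analysis gives no bound on the waiting time.

## IV. Conclusion

We have derived a way to measure absolute temperature in a magnetic field with an uncalibrated resistor and a metal wire. Under the assumptions of Sec. II, the magnetoresistance and a constant overheating of the resistor cancel exactly, and neither a reference thermometer nor a field-independent link is needed. The null curve determines the temperature uniquely for general analytic heat networks. Three null points give optimal bounds, and $2n+3$ give the exact value for $n$ parallel channels. With the parameters of the RO-600, a resistor held at 15 mK is predicted to measure a platform at 6 mK. An experimental test remains to be done.
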